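\documentclass[12pt,reqno,a4paper]{amsart}
\title[Non-unimodal intervals of words and Dyck paths]
{Non-unimodal intervals in subword order and in the Dyck pattern poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}

\begin{abstract}
By a theorem of Chase, every lower interval in subword order has log-concave
rank numbers. We show that for general intervals not even unimodality
survives. Every probability distribution on the real line is a scaling limit
of rank distributions of intervals of binary words, and the same holds in the
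Dyck pattern poset.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{The rank-unimodality problem}
Let $\cW$ be the set of finite words in the letters $U$ and $D$. We write
$u\leq w$ if $u$ can be obtained from $w$ by deleting letters. This is
{\em subword order}, and it is graded by length. A {\em Dyck word} is a word
with equally many $U$'s and $D$'s in which no prefix has more $D$'s than
$U$'s. The Dyck words, with the order induced from $\cW$, form the
{\em Dyck pattern poset} $\cD$ of \cite{Bacher}. The rank of a word in $\cD$
is half its length. For an interval $I=[u,w]$ in either poset let $r_k(I)$ be
the number of its elements of rank $k$, and put
$$
R(I,t)=\sum_k r_k(I)t^k.
$$
We call $I$ {\em rank-unimodal} if the numbers $r_k(I)$ first weakly increase
and then weakly decrease. The rank of a uniformly random element of $I$ is
denoted by $\rho(I)$.

\begin{example}
In $\cW$ we have
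$$
[UD,UDUD]=\{UD,\ DUD,\ UUD,\ UDD,\ UDU,\ UDUD\},
$$
with rank polynomial $t^2+4t^3+t^4$. In $\cD$ we have
$$
[UD,UUDUDD]=\{UD,\ UUDD,\ UDUD,\ UUDUDD\},
$$
with rank polynomial $t+2t^2+t^3$.
\end{example}

Chase \cite{Chase} proved in 1976 that the rank numbers of an interval in
subword order are log-concave, and hence unimodal, when its bottom element is
the empty word. Arbitrary intervals are well behaved topologically, since
Bj\"orner \cite{Bjorner} showed that all of them are shellable. Intervals in
$\cD$ are studied in \cite{Bernini}. This leads to the following problem.

\begin{question}\label{q}
Is every interval in $\cW$ rank-unimodal? Is every interval in $\cD$?
\end{question}

The corresponding statement for permutation patterns was conjectured by
McNamara and Steingr\'{\i}msson \cite{MS}, and Sagan \cite{Sagan} conjectured
it for lower intervals in the poset of compositions. See \cite{Vatter} for a
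survey and \cite{Zhang} for a recent special case of Sagan's conjecture. For
$\cW$ and $\cD$ we have found in the literature neither an explicit conjecture
nor an answer. The closest negative result known to us is due to Stanton
\cite{Stanton}, who found non-unimodal lower intervals in Young's lattice.

We answer both parts of Question~\ref{q} in the negative. The intervals below
behave in the limit like order ideals of monomials. That such order ideals can
have many peaks is well known, see for instance \cite{Boij}. Our task is to
realize them by words.

\section{Counterexamples to rank-unimodality}
Fix an integer $m\geq 1$ and real numbers
$$
0<x_1<\cdots<x_s<1,\qquad 1>y_1>\cdots>y_s>0,
$$
and let $S$ be the staircase
$$
S=\bigcup_{c=1}^s\,[0,x_c]\times[0,y_c].
$$
Let $e,h,h'$ be positive numbers, to be chosen later, such that
$$
\theta:=h+m-x_1=h'+1-y_s.
$$
Note that $h<\theta$ and $h'<\theta$. Let $n$ be a large integer and $N=n^5$.
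For $\lambda>0$ define the {\em blocks}
\begin{align*}
\bU(\lambda)&=\bigl(U^{\lfloor 2\lambda n^4\rfloor}D^{n^2}\bigr)^n,
& A&=\bigl(U^{N}D^{n^2}\bigr)^m,\\
\bD(\lambda)&=\bigl(U^{n^2}D^{\lfloor 2\lambda n^4\rfloor}\bigr)^n,
& B&=U^{n^2}D^{N}.
\end{align*}
For $2\leq c\leq s$ let $E_c=\bD(y_{c-1}-y_c)\,\bU(x_c-x_{c-1})$. Put
$p=\lfloor\theta N\rfloor$ and
$$
u_n=U^pD^p,\qquad
w_n=\bU(h)\;C\;A\;E_2\cdots E_s\;B\;\bU(e)\;\bD(h').
$$
When we work in $\cW$ the block $C$ is omitted. When we work in $\cD$ it is
$C=U^{n^2}D^L$, where $L$ is chosen so that $w_n$ has equally many $U$'s and
$D$'s. A {\em run} of a word is a maximal string of equal consecutive letters,
and we call $D^L$ the {\em balancing run}.

Let $\xi$ be a sum of $m$ independent random variables, each uniform on
$[0,1]$, and let $\eta$ be uniform on $[0,1]$ and independent of $\xi$.

\begin{theorem}\label{limit}
In each of the posets $\cW$ and $\cD$, the numbers $e,h,h'$ and a constant $a$
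can be chosen so that $I_n=[u_n,w_n]$ is a non-empty interval for large $n$,
and so that $a-\rho(I_n)/N$ converges in distribution as $n\to\infty$. The
limit is the conditional law, given $(\xi,\eta)\in S$, of $\xi+\eta$ in the
case of $\cW$, and of $\xi$ in the case of $\cD$.
\end{theorem}

\begin{proof}
Every block begins with $U$ and ends with $D$, so the runs of $w_n$ are
exactly the runs of its blocks. Let $\ell_1,\ldots,\ell_q$ be the lengths of
the runs other than the balancing run, and let $Z=\ell_1\cdots\ell_q$. We have
$q=O(n)$, and $\ell_i\geq n^2$ for all $i$ when $n$ is large. Hence
\begin{equation}\label{zero}
\prod_{i=1}^q(\ell_i+1)-Z=o(Z).
\end{equation}

Choose $z_i\in\{1,\ldots,\ell_i\}$ uniformly and independently for
$1\leq i\leq q$, and shorten the $i$th run to length $z_i$. Let $xN$ be the
number of $U$'s deleted from $A$, and let $yN$ be the number of $D$'s deleted
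from $B$. Then $(x,y)\in[0,m]\times[0,1]$, and $(x,y)$ converges in
distribution to $(\xi,\eta)$. The number of $U$'s that remain in a block
$\bU(\lambda)$ has mean $\lambda N+O(n)$ and variance $O(n^9)$, and the same
holds for the $D$'s in a block $\bD(\lambda)$. Call $z=(z_1,\ldots,z_q)$
{\em typical} if, for each of these finitely many blocks, the number in
question is within $n^{19/4}$ of $\lambda N$, and if moreover
$z_1,z_q\geq n^3$. Since $\ell_1$ and $\ell_q$ are of order $n^4$, Chebyshev's
inequality shows that $z$ is typical with probability $1-o(1)$. The runs of
length $n^2$ contain only $O(n^3)$ letters altogether. All error terms below
are uniform over typical $z$.

In the case of $\cW$ we take any $e,h,h'$ as above, and we let $v(z)\leq w_n$
be the shortened word.

In the case of $\cD$ we also give the balancing run the length $z_0$ which
makes the numbers of $U$'s and $D$'s equal, and we call the result $v(z)$. We
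must check that this is a Dyck subword of $w_n$. Counting letters gives, for
typical $z$,
$$
L/N=2e+\kappa+o(1),\qquad z_0/N=e+\kappa'-x+y+o(1),
$$
where
\begin{align*}
\kappa&=m-1+2(h-h')+2(x_s-x_1)-2(y_1-y_s),\\
\kappa'&=m-1+(h-h')+(x_s-x_1)-(y_1-y_s).
\end{align*}
Since $h-h'=1-y_s-m+x_1$, these two constants depend on neither $e$ nor $h$.
Fix $e$ so large that
$$
0<e+\kappa'-m\qquad\text{and}\qquad e+\kappa'+1<2e+\kappa.
$$
Then $1\leq z_0\leq L$ for typical $z$ and large $n$, so $v(z)\leq w_n$. Next
fix $h>2e+\kappa+3$, large enough that $h'>0$. There are three kinds of
prefixes of $v(z)$.

A prefix that ends in the first block has at most $n^3$ letters $D$. If it has
any, then it contains the whole first run, which consists of $z_1\geq n^3$
letters $U$.

A prefix that contains the first block and does not meet the last block has at
least $hN-o(N)$ letters $U$, and at most $(2e+\kappa+3)N+o(N)$ letters $D$.

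If a prefix meets the last block, then the remaining suffix has at most $n^3$
letters $U$. If it has any, then it contains the whole last run, which
consists of $z_q\geq n^3$ letters $D$. So the suffix has at least as many
$D$'s as $U$'s.

In no case does the prefix have more $D$'s than $U$'s. Thus $v(z)\in\cD$ for
typical $z$ and large $n$. The same three cases show that $w_n\in\cD$.

From now on the two posets are treated together. Distinct typical vectors give
distinct words, since no run disappears and so $z$ can be read off from the
run lengths of $v(z)$. On the other hand, every element below $w_n$ is
obtained by shortening runs, possibly to length zero. It is determined by the
new lengths of the $q$ runs above, because in $\cD$ these determine the new
length of the balancing run. By \eqref{zero}, only $o(Z)$ elements below $w_n$
are not of the form $v(z)$ with $z$ typical.

It remains to decide when $u_n\leq v(z)$. This happens if and only if $v(z)$
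can be cut at some place with at least $p$ letters $U$ to the left and at
least $p$ letters $D$ to the right. Call the blocks $\bU(\lambda)$ and $A$
{\em rising}, and the blocks $\bD(\lambda)$, $B$ and $C$ {\em falling}. The
first block is rising and the last is falling. By moving a cut to the right
through rising blocks, or to the left through falling blocks, we reach a place
where a rising block is followed by a falling block. In doing so, neither of
the two counts decreases by more than $O(n^3)$.

One such place is just after $\bU(e)$, where there are only $h'N+o(N)$ letters
$D$ to the right. In the case of $\cD$ another is just after $\bU(h)$, where
there are only $hN+o(N)$ letters $U$ to the left. Both counts fall short of
$p$ by a positive multiple of $N$. The other such places are just after $A$,
which we number $c=1$, and just after $E_c$ for $2\leq c\leq s$. At place $c$
the number of $U$'s to the left is
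$$
(h+m-x+x_c-x_1)N+o(N)=(\theta+x_c-x)N+o(N),
$$
and the number of $D$'s to the right is
$$
(y_c-y_s+1-y+h')N+o(N)=(\theta+y_c-y)N+o(N).
$$
Hence, unless $x$ is within $o(1)$ of some $x_c$ or $y$ is within $o(1)$ of
some $y_c$, we have
$$
u_n\leq v(z)\quad\Longleftrightarrow\quad(x,y)\in S.
$$
The excluded event has probability $o(1)$, since $\xi$ and $\eta$ have no
atoms.

We conclude that, after discarding $o(Z)$ elements on each side,
$z\mapsto v(z)$ is a bijection from the vectors with $(x,y)\in S$ onto $I_n$.
The number of these vectors is $(\Pr[(\xi,\eta)\in S]+o(1))Z$, and this
probability is positive. Finally, for typical $z$ the length of $v(z)$ in the
case of $\cW$ is $(a-x-y)N+o(N)$ for a constant $a$. In the case of $\cD$ the
rank of $v(z)$ is its number of $U$'s, which is $(a-x)N+o(N)$ for another
constant $a$. The theorem follows, since the boundary of $S$ is a null set for
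$(\xi,\eta)$.
\end{proof}

\begin{theorem}\label{main}
The following statements hold in $\cW$ and in $\cD$, already for intervals
whose bottom element is of the form $U^pD^p$.
\begin{enumerate}
\item For every Borel probability measure $\mu$ on $\RR$ there are intervals
$J_1,J_2,\ldots$ and real numbers $a_j$ and $b_j\to\infty$ such that
$(\rho(J_j)-a_j)/b_j$ converges in distribution to $\mu$.
\item For every integer $M>0$ there are an interval $I$ and ranks
$$
k_0<l_1<k_1<\cdots<l_M<k_M
$$
such that each of the numbers $r_{k_i}(I)$ is more than $M$ times as large as
each of the numbers $r_{l_{i'}}(I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix one of the two posets, and let $\cM$ be the set of measures $\mu$ for which
(1) holds. This set is invariant under increasing affine maps. Since weak
convergence is metrizable, a diagonal argument shows that it is also closed
under weak limits. Finitely supported measures are dense, so it suffices to
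consider a measure $\mu$ with masses $\pi_1,\ldots,\pi_s>0$ at the points
$-x_1,\ldots,-x_s$, where $0<x_1<\cdots<x_s<1$. Put
$$
y_c=\frac{\pi_c}{2m}\Bigl(\frac{x_1}{x_c}\Bigr)^m,\qquad
K=\frac{x_1^m}{2m\cdot m!}.
$$
For large $m$ we have $1>y_1>\cdots>y_s>0$, so Theorem~\ref{limit} applies.

Since $\Pr[\xi\leq x]=x^m/m!$ for $0\leq x\leq 1$, the rectangle
$[0,x_c]\times[0,y_c]$ has probability $K\pi_c$. Thus $S$ has probability at
most $K$. For small $\delta>0$ the rectangles
$$
Q_c=(x_c-\delta,x_c]\times[0,y_c],\qquad 1\leq c\leq s,
$$
are disjoint subsets of $S$, and $Q_c$ has probability
$K\pi_c\bigl(1-(1-\delta/x_c)^m\bigr)$. As $\sum_c\pi_c=1$, the conditional
probability of $Q_c$ given $S$ tends to $\pi_c$ when $m\to\infty$. Moreover
$0\leq\eta\leq 1/(2m)$ on $S$. Hence the conditional laws of $-\xi$ and of
$-\xi-\eta$ both tend to $\mu$. By Theorem~\ref{limit} the former lie in $\cM$
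in the case of $\cD$, and the latter in the case of $\cW$. This proves (1).

For (2), apply (1) to the uniform measure on $\{0,1,\ldots,M\}$. For real
$\tau$ let $T_j(\tau)$ be the set of integers within distance less than
$b_j/4$ of $a_j+\tau b_j$. It has $b_j/2+O(1)$ elements. For $0\leq i\leq M$
the probability that $\rho(J_j)\in T_j(i)$ tends to $1/(M+1)$, so some
$k_i\in T_j(i)$ satisfies
$$
r_{k_i}(J_j)\geq\Bigl(\frac{2}{M+1}-o(1)\Bigr)\frac{|J_j|}{b_j}.
$$
For $1\leq i\leq M$ the probability that $\rho(J_j)\in T_j(i-\frac12)$ tends
to $0$, so some $l_i\in T_j(i-\frac12)$ satisfies
$r_{l_i}(J_j)=o(|J_j|/b_j)$. Take $I=J_j$ with $j$ large.
\end{proof}

A single valley needs only a small staircase. Take $m=s=2$,
$(x_1,x_2)=(\frac13,\frac23)$ and $(y_1,y_2)=(\frac12,\frac18)$. The limit in
Theorem~\ref{limit} for the Dyck pattern poset then has the density
$$
f(x)=\begin{cases}
72x/7 & \text{if } 0\leq x\leq \frac13,\\
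18x/7 & \text{if } \frac13< x\leq \frac23.
\end{cases}
$$
Its averages over $[\frac14,\frac13]$, $[\frac13,\frac5{12}]$ and
$[\frac7{12},\frac23]$ are in the ratio $28:9:15$, so $I_n$ is not
rank-unimodal once $n$ is large.

\begin{remark}
The long bottom element $U^pD^p$ is essential, since it is the choice of a
place to pass from the $U$'s to the $D$'s that makes the region $S$
non-convex. Our results therefore do not settle any question about lower
intervals. In particular they do not decide Sagan's conjecture, or whether
every interval $[UD,w]$ in $\cD$ is rank-unimodal.
\end{remark}

\end{document}
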